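\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\So}{\textbf{\textup{S}}}
\newcommand{\demph}[1]{\textbf{\textup{#1}}}
\newcommand{\sect}{\nrightarrow}
\newcommand{\sectby}[1]{\overset{#1}{\nrightarrow}}
\DeclareMathOperator*{\colim}{colim}

\title{Universal solutions of self-similarity systems:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
A self-similarity system prescribes how each space in a family is to be glued
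together from copies of spaces in that family. Leinster proved that such a
system has a universal solution, in sets or in topological spaces, exactly
when it satisfies a combinatorial condition, and he constructed the solution.
We give a short, self-contained proof of the whole theorem. The solution is
presented as the coequalizer of two maps between compact coalgebras. This one
presentation supplies its coalgebra structure, its topology, and the
necessity of the condition.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

To build the interval $[0,1]$ out of binary expansions, one needs two things:
the expansions, and the reasons why two of them, such as $0.0111\ldots$ and
$0.1000\ldots$, name the same number. It is familiar that the expansions form
a compact space, on which one can read off a digit and shift. The reasons can
also be written as infinite sequences, and they form a space of just the same
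kind. This paper uses that observation to simplify the foundations of
Leinster's theory of self-similarity \cite{SS1,GTSS}.

In that theory, a system of gluing equations is a module $M$ on a small
category $\A$, and a universal solution is a terminal coalgebra for
$M\otimes-$ among the nondegenerate functors on $\A$. The main theorem
of~\cite{SS1} has two parts. First, a universal solution exists in $\Set$ if
and only if one exists in $\Top$, if and only if an explicit condition \So\
holds. Second, the solution is then a certain functor $I$ whose elements are
classes of `expansions', with an explicit compact Hausdorff topology. All of
this is proved below, under the original hypotheses
(Theorems~\ref{thm:set}, \ref{thm:top} and~\ref{thm:exist}).

The expansions form a coalgebra $C$, the reasons form a coalgebra $L$, and
there is a coequalizer
\[
L \rightrightarrows C \longrightarrow I.
\]
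The argument then runs as follows. With each step I indicate what it replaces
in~\cite{SS1}.
\begin{enumerate}
\item Give $I$ the quotient topology (\S\ref{sec:univ}). Its structure maps
are then continuous for free. In~\cite{SS1} the topology is given by
generators, and it takes 6.1--6.10 to reach this point.

\item Use nondegeneracy straight from its definition, as the right to extract
a common tensor factor (\S\ref{sec:nondegen}). The characterization theory
of~\cite[\S2]{SS1} is not needed.

\item Deduce from \So\ that $I$ is nondegenerate, by applying K\"onig's lemma
to sets of cones in $\A$ itself (\S\ref{sec:set}). There are no categories of
truncated expansions, and no lemmas on category-valued functors (5.2--5.6).

\item Show that any two expansions of an element of a coalgebra are joined by
a span, and apply this to $I$ itself. Terminality in $\Set$ follows without
first proving that $I$ is a fixed point (5.8, 5.10). Since $L$ is compact,
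the same fact makes $I$ Hausdorff, and continuity of the terminal map reduces
to the fact that compact sets at distance zero meet (\S\ref{sec:top}).

\item Observe that a map from $C$ to a terminal coalgebra must coequalize the
two maps from $L$. This gives the necessity of \So\
(Appendix~\ref{app:solv}), in $\Set$ and $\Top$ at once. It replaces the
representable coalgebras, their Yoneda lemma, and the adjunction between the
two categories of coalgebras (A.2, A.3, 3.6).
\end{enumerate}

Much is inherited. The functors $C$ and $I$, resolutions, the statements of
Lemmas~\ref{lemma:cones} and~\ref{lemma:span}, and the idea of using K\"onig's
lemma are Leinster's. So are the arguments for Corollary~\ref{cor:cones} and
Lemma~\ref{lemma:closed}, and the idea of writing an inverse image as an
intersection of finite unions. The uniqueness argument in
Theorem~\ref{thm:set} is implicit in his proof of~\cite[5.10]{SS1}. The
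journal version~\cite{GTSS} adds results suggested by Joyal; as I recall it,
it keeps the same overall plan, but the detailed comparison above is
with~\cite{SS1}. What I believe to be new is the use of $L$ as a compact
coalgebra, and the resulting proofs of the topological theorem and of
necessity.

The other related work known to me proves different statements. Karazeris,
Matzaris and Velebil~\cite{KMV} adapt Leinster's method to finitary
endofunctors of finitely accessible categories, a setting that excludes
$\Top$. From their \S4 I take the description of $I$ as a colimit of
representables. Hasuo, Jacobs and Niqui~\cite{HJN} compare universal solutions
with attractors of iterated function systems, and Ratnayake and
Manokaran~\cite{RM} obtain them by metric completion for certain systems glued
along finitely many points. Viewing a self-similar set as a quotient of a
space of addresses is classical in fractal geometry~\cite{Hut}.

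\paragraph*{Notation and terminology}
$\Top$ contains all topological spaces, with no separation axiom. Let $\A$ be
a small category, $X\colon\A\to\Set$ a functor and $Y\colon\A^\op\to\Set$ a
presheaf. We abbreviate $(Xf)(x)$ to $fx$ and $(Yf)(y)$ to $yf$. The set
$Y\otimes X$ is the quotient of $\sum_a Ya\times Xa$ by the relations
$yf\otimes x=y\otimes fx$. This tensor product preserves colimits in each
variable, and
\[
\A(-,a)\otimes X\cong Xa,\qquad Y\otimes\A(a,-)\cong Ya.
\]
A \demph{compatible family} in a diagram of sets is an element of its limit. A
\demph{span} is a diagram $\cdot\leftarrow\cdot\to\cdot$ and a \demph{cospan}
is a diagram $\cdot\to\cdot\leftarrow\cdot$. A category is \demph{cofiltered}
if it is nonempty, any two objects are joined by a span, and any parallel pair
admits a cone.

Besides elementary topology, we use three textbook facts about $\Set$.
Filtered colimits commute with finite limits~\cite[IX.2]{CWM}. Sums commute
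with connected limits. An inverse sequence of finite nonempty sets has
nonempty limit (K\"onig's lemma).

\section{Self-similarity systems}
\label{sec:sss}

This section recalls the definitions of~\cite{SS1}.

A \demph{module} on a small category $\A$ is a functor
$M\colon\A^\op\times\A\to\Set$. As in~\cite{GTSS}, an element $m\in M(b,a)$
is called a \demph{sector} and written $m\colon b\sect a$. It can be composed
with maps of $\A$ on either side. For $X\colon\A\to\Set$, define
$M\otimes X\colon\A\to\Set$ by
\[
(M\otimes X)a=M(-,a)\otimes X,\qquad f(m\otimes x)=fm\otimes x.
\]
If $X$ takes values in $\Top$ then $(M\otimes X)a$ is given the quotient
topology. Thus, a subset is closed just when its inverse image under
$m\otimes-\colon Xb\to(M\otimes X)a$ is closed for every $m\colon b\sect a$.

\begin{defn}
A functor $X\colon\A\to\Set$ is \demph{nondegenerate} if $-\otimes X$
preserves finite connected limits of presheaves. A functor $X\colon\A\to\Top$
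is \demph{nondegenerate} if its underlying $\Set$-valued functor is
nondegenerate and every $Xf$ is a closed map.
\end{defn}

\begin{defn}
The pair $(\A,M)$ is a \demph{self-similarity system} if every functor
$M(b,-)$ is nondegenerate and $M$ is \demph{finite}, meaning that for each $a$
the diagrams $c\to b\sect a$ are finite in number.
\end{defn}

So every object receives only finitely many sectors, and the domain of a
sector receives only finitely many maps. The category $\A$ may be infinite.

\begin{defn}
A \demph{coalgebra} in $\Set$ or $\Top$ is a nondegenerate functor $X$ from
$\A$ to that category, with a natural transformation
$\xi\colon X\to M\otimes X$. A \demph{map} $(X,\xi)\to(X',\xi')$ is a natural
transformation $h\colon X\to X'$ such that $\xi'h=(M\otimes h)\xi$. A
\demph{universal solution} is a terminal coalgebra.
\end{defn}

A coalgebra in $\Top$ has an underlying coalgebra in $\Set$, and a map of
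coalgebras in $\Top$ is a map of the underlying coalgebras whose components
are continuous.

\begin{example}[Freyd \cite{Fre}]
\label{eg:Freyd}
Let $\A$ consist of two parallel maps $\sigma,\tau\colon0\to1$, thought of as
the inclusions of the endpoints into an interval. Take one sector
$e\colon0\sect0$, three sectors $0\sect1$ (the endpoints $\sigma e=\ell\sigma$
and $\tau e=r\tau$ and the midpoint $\ell\tau=r\sigma$), and two sectors
$\ell,r\colon1\sect1$ (the halves). Then $M\otimes-$ joins two copies of $X1$
end to end, and the universal solution is $\{\star\}\rightrightarrows[0,1]$.
This example serves only as an illustration.
\end{example}

For the rest of the paper, $(\A,M)$ is a fixed self-similarity system.

\section{Nondegeneracy}
\label{sec:nondegen}

We need very little about nondegenerate $\Set$-valued functors. They are
closed under sums, because sums commute with connected limits, and they have
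the following property.

\begin{lemma}[Common factor]
\label{lemma:factor}
Let $X\colon\A\to\Set$ be nondegenerate and let $(Y_j)_{j\in\J}$ be a finite
connected diagram of presheaves. Every compatible family in
$(Y_j\otimes X)_{j\in\J}$ has the form $(y_j\otimes z)_{j\in\J}$ for some
object $c$, some $z\in Xc$, and some compatible family of elements
$y_j\in Y_jc$.
\end{lemma}

\begin{proof}
This says that $(\lim Y_j)\otimes X\to\lim(Y_j\otimes X)$ is surjective.
\end{proof}

\begin{cor}[Cones from elements]
\label{cor:cones}
Let $X\colon\A\to\Set$ be nondegenerate, let $D\colon\J\to\A$ be a finite
connected diagram, and let $x_j\in X(Dj)$ be a compatible family. Then there
are a cone $(h^j\colon c\to Dj)$ and an element $z\in Xc$ with $h^jz=x_j$ for
all $j$.
\end{cor}

\begin{proof}
Take $Y_j=\A(-,Dj)$.
\end{proof}

\section{The universal solution}
\label{sec:univ}

Here we state condition \So\ and construct the coequalizer
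$L\rightrightarrows C\to I$. The construction does not depend on \So.

A \demph{complex} $\alpha$ is an infinite string of sectors
\[
\cdots\sectby{m_3}\alpha_2\sectby{m_2}\alpha_1\sectby{m_1}\alpha_0.
\]
The sectors of complexes called $\alpha$ and $\alpha'$ will always be called
$m_n$ and $m'_n$. A \demph{ladder} $u\colon\alpha\to\alpha'$ is a sequence of
maps $(u_n\colon\alpha_n\to\alpha'_n)_{n\geq0}$ such that
\[
u_{n-1}m_n=m'_nu_n\qquad(n\geq1).
\]
Complexes and ladders form a small category $\K$. Deleting level $0$ and
renumbering defines the \demph{shift} functor $T\colon\K\to\K$. A diagram $D$
in $\K$ has, at each level $n$, a diagram $D_n$ of the same shape in $\A$.
Leinster's solvability condition reads:
\begin{description}
\item[\So] if $D$ is a cospan or a parallel pair in $\K$, then $D_0$ admits a
cone in $\A$.
\end{description}
The two cases are his \textbf{S1} and \textbf{S2}.

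For $a\in\A$, let $Ca$ be the set of complexes $\alpha$ with $\alpha_0=a$, and
let $La$ be the set of ladders $u$ with $u_0=1_a$. A map $g\colon a\to a'$
acts on $\alpha\in Ca$ by changing $m_1$ to $gm_1$. It acts on an element
$u\colon\alpha\to\alpha'$ of $La$ by
\[
gu=(1_{a'},u_1,u_2,\ldots)\colon g\alpha\to g\alpha'.
\]
So $C$ and $L$ are functors on $\A$, and source and target are natural
transformations $s,t\colon L\to C$.

Both complexes and ladders can be split into a head and a tail. Given
$u\colon\alpha\to\alpha'$ in $La$, put
\[
u^+=(1,u_2,u_3,\ldots)\colon u_1(T\alpha)\to T\alpha',
\]
an element of $L\alpha'_1$. Define $\gamma\colon C\to M\otimes C$ and
$\lambda\colon L\to M\otimes L$ by
\[
\gamma(\alpha)=m_1\otimes T\alpha,\qquad\lambda(u)=m'_1\otimes u^+.
\]
These are natural, since the action of $\A$ leaves $T\alpha$ and $u^+$
unchanged.

Finally, regard $\alpha\in Ca$ as the sequence $(m_n)_{n\geq1}$, and $u\in La$
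as the sequence of triples $(m_n,u_n,m'_n)_{n\geq1}$. Metrize $Ca$ and $La$ by
putting two sequences at distance $2^{-n}$ when they first differ in the $n$th
term.

\begin{propn}[Two compact coalgebras]
\label{propn:CL}
The spaces $Ca$ and $La$ are compact, $(C,\gamma)$ and $(L,\lambda)$ are
coalgebras in $\Top$, and $s$ and $t$ are maps of coalgebras.
\end{propn}

\begin{proof}
By finiteness of $M$ and induction on $n$, the $n$th term of an element of
$Ca$ or $La$ has finitely many possible values. Each defining condition
involves at most two terms. So both spaces are closed in products of finite
discrete spaces, and are compact.

The maps $Cg$, $Lg$, $s_a$ and $t_a$ do not increase distance, so they are
continuous, hence closed. On an open set where the first term is constant,
$\gamma$ is the continuous map $\alpha\mapsto T\alpha$ followed by a fixed map
$m_1\otimes-$. So $\gamma$ is continuous, and likewise $\lambda$.

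An element $\alpha$ of $Ca$ amounts to the pair $(T\alpha,m_1)$. An element
$u$ of $La$ amounts to the pair $(Tu,m'_1)$, since $m_1$ must be $m'_1u_1$.
Hence, as $\Set$-valued functors,
\[
C\cong\sum_{\beta\in\K}M(\beta_0,-),\qquad
L\cong\sum_{\beta\to\beta'\text{ in }\K}M(\beta'_0,-),
\]
and both are nondegenerate.

Lastly, for $u\colon\alpha\to\alpha'$ in $La$,
\begin{align*}
(M\otimes t)\lambda(u)&=m'_1\otimes T\alpha'=\gamma(\alpha'),\\
(M\otimes s)\lambda(u)&=m'_1\otimes u_1(T\alpha)=m'_1u_1\otimes T\alpha
=\gamma(\alpha).\qedhere
\end{align*}
\end{proof}

Let $\pi\colon C\to I$ be the coequalizer of $s$ and $t$ among functors
$\A\to\Top$. Thus $Ia$ is the set of connected components of the category with
objects $Ca$ and maps $La$, and it carries the quotient topology. Write
$[\alpha]=\pi(\alpha)$. Since $s$ and $t$ are maps of coalgebras,
$(M\otimes\pi)\gamma$ coequalizes them. It therefore induces a continuous
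natural transformation
\[
\iota\colon I\to M\otimes I,\qquad\iota[\alpha]=m_1\otimes[T\alpha].
\]

On underlying sets, this is the pair $(I,\iota)$ of~\cite[\S4]{SS1}. The
topology used there is the coarsest in which the sets
\[
V_w=\{[\alpha] : \alpha\in Ca,\ \alpha|n=w\}
\]
are closed. Here $\alpha|n$ denotes $(m_1,\ldots,m_n)$, and $w$ is any string
of $n\geq0$ sectors leading to $a$. Theorem~\ref{thm:top} shows that the two
topologies agree.

\begin{example}
In Example~\ref{eg:Freyd}, the binary expansions of $1/2$ are the complexes
$(\ell,r,r,\ldots)$ and $(r,\ell,\ell,\ldots)$. They are the targets of the
ladders $(1,\tau,\tau,\ldots)$ and $(1,\sigma,\sigma,\ldots)$, whose common
source is $(\ell\tau,e,e,\ldots)$. We will see that under \So, every
identification made by $\pi$ comes from a single span in this way.
\end{example}

\section{Set-theoretic proofs}
\label{sec:set}

Throughout this section, assume \So. We show first that $(I,\iota)$ is a
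coalgebra in $\Set$, then that it is terminal.

\begin{lemma}[Cones of complexes]
\label{lemma:cones}
Every cospan or parallel pair $D\colon\J\to\K$ admits a cone in $\K$.
\end{lemma}

\begin{proof}
Write $m^j_n\colon D_nj\sect D_{n-1}j$ for the sectors of $Dj$, and let $Q_n$
be the set of all cones on $D_n$. It is nonempty, by \So\ applied to $T^nD$.
For $n\geq1$ it is finite, since each $D_nj$ is the domain of a sector.

Let $n\geq1$ and $(g^j\colon c\to D_nj)\in Q_n$. The sectors
$m^j_ng^j\in M(c,D_{n-1}j)$ form a compatible family. By
Corollary~\ref{cor:cones} for the functor $M(c,-)$, there are a cone
$(h^j\colon d\to D_{n-1}j)\in Q_{n-1}$ and a sector $p\colon c\sect d$ with
\begin{equation}
\label{eq:rung}
h^jp=m^j_ng^j\qquad\text{for all }j.
\end{equation}
Choose such an $h$ and $p$ for each $g$. This defines functions
$\cdots\to Q_2\to Q_1\to Q_0$, and by K\"onig's lemma the limit has an
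element. (The term $Q_0$ does not affect the limit.) The vertices of these
cones, with the chosen sectors, form a complex. By~\eqref{eq:rung} their legs
form ladders from it to the complexes $Dj$, and these ladders are a cone
on~$D$.
\end{proof}

\begin{propn}[Nondegeneracy of $I$]
\label{propn:nondegen}
The functor $I\colon\A\to\Set$ is nondegenerate.
\end{propn}

\begin{proof}
We first check that
\[
I\cong\colim_{\alpha\in\K^\op}\A(\alpha_0,-).
\]
At $a$, the colimit consists of pairs $(\alpha,\,g\colon\alpha_0\to a)$,
subject to $(\alpha,gu_0)\sim(\alpha',g)$ for all ladders
$u\colon\alpha\to\alpha'$ and maps $g\colon\alpha'_0\to a$. The natural map
$(\alpha,g)\mapsto[g\alpha]$ respects this relation, because of the ladder
$(1,u_1,u_2,\ldots)\colon gu_0\alpha\to g\alpha'$. The map
$[\alpha]\mapsto(\alpha,1)$ is plainly well defined, and it is inverse to the
first because of the ladder $(g,1,1,\ldots)\colon\alpha\to g\alpha$.

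It follows that $Y\otimes I\cong\colim_{\alpha\in\K^\op}Y\alpha_0$, naturally
in the presheaf $Y$. Since cospans in $\K$ admit cones, being joined by a span
is a transitive relation, so it holds between any two objects of the same
component. Parallel pairs also admit cones, so each component of $\K$ is
cofiltered. Hence $-\otimes I$ is a sum of filtered colimits of evaluation
functors, and preserves finite connected limits.
\end{proof}

Let $(X,\xi)$ be a coalgebra in $\Set$ and $x\in Xa$. A complex $\alpha\in Ca$
is an \demph{address} of $x$ if there are elements $x_n\in X\alpha_n$ with
\[
x_0=x,\qquad\xi(x_n)=m_{n+1}\otimes x_{n+1}\quad(n\geq0).
\]
The sequence $(x_n)$ is called a \demph{resolution} of $x$ along $\alpha$.
Every element has an address, obtained by choosing the pairs
$(m_{n+1},x_{n+1})$ in succession.

\begin{lemma}[Addresses are joined by spans]
\label{lemma:span}
Let $\alpha$ and $\alpha'$ be addresses of the same element $x\in Xa$ of a
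coalgebra. Then there is a span $\alpha\leftarrow\beta\to\alpha'$ of ladders
in $La$. In particular, $[\alpha]=[\alpha']$.
\end{lemma}

\begin{proof}
Take resolutions $(x_n)$ and $(x'_n)$. We construct recursively spans
$\alpha_n\xleftarrow{u_n}\beta_n\xrightarrow{u'_n}\alpha'_n$ and elements
$z_n\in X\beta_n$ such that $u_nz_n=x_n$ and $u'_nz_n=x'_n$. Start with
$u_0=u'_0=1_a$ and $z_0=x$. Given stage $n$, consider the diagram of
presheaves
\[
\A(-,\alpha_{n+1})\xrightarrow{m_{n+1}}M(-,\alpha_n)
\xleftarrow{u_n}M(-,\beta_n)\xrightarrow{u'_n}
M(-,\alpha'_n)\xleftarrow{m'_{n+1}}\A(-,\alpha'_{n+1}).
\]
Its tensor product with $X$ contains the compatible family
\[
x_{n+1},\quad\xi(x_n),\quad\xi(z_n),\quad\xi(x'_n),\quad x'_{n+1}.
\]
Lemma~\ref{lemma:factor} extracts a common factor $z_{n+1}\in X\beta_{n+1}$.
Call its first, third and fifth coefficients $u_{n+1}$, $p_{n+1}$ and
$u'_{n+1}$. Then $u_{n+1}z_{n+1}=x_{n+1}$ and $u'_{n+1}z_{n+1}=x'_{n+1}$,
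which completes the recursion. Compatibility of the coefficients gives
\[
u_np_{n+1}=m_{n+1}u_{n+1},\qquad u'_np_{n+1}=m'_{n+1}u'_{n+1}.
\]
So $u$ and $u'$ are ladders out of the complex $\beta$ with sectors $p_n$.
\end{proof}

\begin{cor}[Addresses in $I$]
\label{cor:addresses}
The set of addresses of $y\in Ia$ is the fibre $\pi^{-1}(y)$. Any two members
of this fibre are joined by a span of ladders in $La$.
\end{cor}

\begin{proof}
Each $\alpha$ is an address of $[\alpha]$, with resolution $([T^n\alpha])$.
Both statements now follow from Lemma~\ref{lemma:span}, which applies to $I$
by Proposition~\ref{propn:nondegen}.
\end{proof}

\begin{thm}[Terminality in $\Set$]
\label{thm:set}
If \So\ holds then $(I,\iota)$ is a universal solution in $\Set$.
\end{thm}

\begin{proof}
Let $(X,\xi)$ be a coalgebra. For $x\in Xa$ put $\bar\xi(x)=[\alpha]$, where
$\alpha$ is any address of $x$. By Lemma~\ref{lemma:span}, the choice does not
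matter. For $g\colon a\to a'$, the complex $g\alpha$ is an address of $gx$, so
$\bar\xi$ is natural. If $(x_n)$ is a resolution along $\alpha$ then $T\alpha$
is an address of $x_1$, so
\[
(M\otimes\bar\xi)\xi(x)=m_1\otimes\bar\xi(x_1)=m_1\otimes[T\alpha]
=\iota\bar\xi(x).
\]
Thus $\bar\xi\colon X\to I$ is a map of coalgebras.

Any map of coalgebras $h\colon X\to I$ takes resolutions to resolutions. So an
address $\alpha$ of $x$ is also an address of $h(x)$, and
Corollary~\ref{cor:addresses} gives $h(x)=[\alpha]=\bar\xi(x)$.
\end{proof}

\section{Topological proofs}
\label{sec:top}

We continue to assume \So. The maps $Ig$ and $\iota_a$ are continuous by
construction. What remains is to show that each $Ig$ is closed and that
$\bar\xi$ is continuous whenever $X$ is a coalgebra in $\Top$.

\begin{propn}[$I$ is compact Hausdorff]
\label{propn:Hausdorff}
Each space $Ia$ is compact Hausdorff. Hence $(I,\iota)$ is a coalgebra in
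$\Top$.
\end{propn}

\begin{proof}
As a quotient of $Ca$, the space $Ia$ is compact. By
Corollary~\ref{cor:addresses}, every $F\subseteq Ca$ satisfies
\[
\pi^{-1}\pi F=t\,s^{-1}s\,t^{-1}F.
\]
Since $s$ and $t$ are continuous and closed, $\pi$ is a closed map. In
particular, points of $Ia$ are closed. The fibres over two distinct points are
therefore disjoint closed subsets of the metric space $Ca$, and have disjoint
open neighbourhoods $U$ and $U'$. The complements of $\pi(Ca\setminus U)$ and
$\pi(Ca\setminus U')$ are disjoint open neighbourhoods of the two points.

Each $Ig$ is now a continuous map of compact Hausdorff spaces, so is closed.
\end{proof}

Given a coalgebra $X$ and a string $w$ of $n$ sectors leading to $a$, let
$X_w\subseteq Xa$ consist of the elements having an address $\alpha$ with
$\alpha|n=w$.

\begin{lemma}[Inverse images of closed sets]
\label{lemma:inverse}
For any coalgebra $(X,\xi)$ in $\Set$ and any closed $F\subseteq Ia$,
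\[
\bar\xi^{-1}F=\bigcap_{n\geq0}\ \bigcup_{\alpha\in\pi^{-1}F}X_{\alpha|n},
\]
and each of the unions has only finitely many distinct terms.
\end{lemma}

\begin{proof}
There are finitely many possibilities for $\alpha|n$, as $M$ is finite. If
$\bar\xi(x)\in F$ then any address of $x$ lies in $\pi^{-1}F$, so $x$ belongs
to the right-hand side. Conversely, if $x$ belongs to the right-hand side then
it has addresses arbitrarily close to $\pi^{-1}F$. All of them lie in
$\pi^{-1}(\bar\xi(x))$. So the sets $\pi^{-1}F$ and $\pi^{-1}(\bar\xi(x))$ are
at distance zero. They are closed in the compact space $Ca$, so they meet, and
$\bar\xi(x)\in F$.
\end{proof}

\begin{lemma}[Sectors give closed maps]
\label{lemma:closed}
If $X\colon\A\to\Top$ is nondegenerate and $m\colon b\sect a$, then
$m\otimes-\colon Xb\to(M\otimes X)a$ is a closed map.
\end{lemma}

\begin{proof}
Let $m'\colon b'\sect a$ be any sector. Apply Lemma~\ref{lemma:factor} to the
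cospan $\A(-,b)\xrightarrow{m}M(-,a)\xleftarrow{m'}\A(-,b')$. It shows that if
$m\otimes x=m'\otimes x'$, then $x=gz$ and $x'=g'z$ for some span
$b\xleftarrow{g}c\xrightarrow{g'}b'$ with $mg=m'g'$ and some $z\in Xc$. The
converse is immediate. So for closed $F\subseteq Xb$,
\[
(m'\otimes-)^{-1}(m\otimes F)=\bigcup_{mg=m'g'}(Xg')\bigl((Xg)^{-1}F\bigr).
\]
The union is finite, because $b$ and $b'$ are domains of sectors, and each
term is closed. As $m'$ was arbitrary, $m\otimes F$ is closed.
\end{proof}

\paragraph*{Remark}
In~\cite{SS1}, coalgebras are introduced as coalgebras for an endofunctor of
the category of nondegenerate functors. We have no need to know that
$M\otimes X$ is nondegenerate when $X$ is, but it is now easy to see. The
functor $-\otimes(M\otimes X)$ is the composite of
$Y\mapsto(b\mapsto Y\otimes M(b,-))$ and $-\otimes X$, both of which preserve
finite connected limits. In $\Top$, the image of a closed set $F$ under
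$(M\otimes X)g$ is the finite union $\bigcup_m gm\otimes(m\otimes-)^{-1}F$,
which is closed by the lemma.

\begin{thm}[Terminality in $\Top$]
\label{thm:top}
If \So\ holds then $(I,\iota)$ is a universal solution in $\Top$. Moreover,
the topology on $Ia$ is the coarsest in which all the sets $V_w$ are closed.
\end{thm}

\begin{proof}
Let $(X,\xi)$ be a coalgebra in $\Top$. We have $X_w=Xa$ when $w$ is the empty
string at $a$, and
\[
X_{(m_1,\ldots,m_n)}=\xi^{-1}\bigl(m_1\otimes X_{(m_2,\ldots,m_n)}\bigr).
\]
By Lemma~\ref{lemma:closed} and induction, every $X_w$ is closed. So by
Lemma~\ref{lemma:inverse}, the unique map $\bar\xi$ of Theorem~\ref{thm:set}
is continuous. With Proposition~\ref{propn:Hausdorff}, this proves
terminality.

Now take $X=I$. Then $\bar\xi$ is the identity, and $X_w=V_w$ by
Corollary~\ref{cor:addresses}. So each $V_w$ is closed, and by
Lemma~\ref{lemma:inverse} every closed subset of $Ia$ is an intersection of
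finite unions of such sets.
\end{proof}

\appendix

\section{Appendix: Solvability}
\label{app:solv}

We now drop the assumption \So, and use the coalgebra of ladders to show that
it was necessary.

\begin{thm}[Leinster's existence theorem]
\label{thm:exist}
For any self-similarity system, these three statements are equivalent:
\begin{enumerate}
\item[(a)] condition \So\ holds;
\item[(b)] there is a universal solution in $\Top$;
\item[(c)] there is a universal solution in $\Set$.
\end{enumerate}
When they hold, the universal solution in both cases is $(I,\iota)$.
\end{thm}

\begin{proof}
By Theorems~\ref{thm:set} and~\ref{thm:top}, (a) implies (b), (c) and the last
sentence.

Conversely, let $Z$ be a universal solution in either category.
Proposition~\ref{propn:CL} did not use \So, so there is a map of coalgebras
$k\colon C\to Z$, and $ks=kt$ by terminality. Any ladder
$u\colon\alpha\to\alpha'$ gives an element
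$(1,u_1,u_2,\ldots)\colon u_0\alpha\to\alpha'$ of $L\alpha'_0$, whence
\[
u_0\,k(\alpha)=k(u_0\alpha)=k(\alpha').
\]
So if $D$ is a cospan or a parallel pair in $\K$, the elements
$k(Dj)\in Z(D_0j)$ form a compatible family. Since $Z$ is nondegenerate,
Corollary~\ref{cor:cones} provides a cone on~$D_0$.
\end{proof}

\end{document}
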